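\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Bigabs}[1]{\Bigl\lvert#1\Bigr\rvert}
\newcommand{\Bignorm}[1]{\Bigl\lVert#1\Bigr\rVert}
\newcommand{\term}[1]{{\textit{\textbf{#1}}}}
\newcommand{\goeso}{\xrightarrow{\mathrm{o}}}
\newcommand{\goesso}{\xrightarrow{\sigma\mathrm{o}}}
\newcommand{\goesu}{\xrightarrow{\mathrm{u}}}
\newcommand{\goesuo}{\xrightarrow{\mathrm{uo}}}
\newcommand{\one}{\mathbf 1}
\newcommand{\N}{\mathbb N}
\newcommand{\covM}{\operatorname{cov}(\mathcal M)}
\DeclareMathOperator{\dens}{dens}
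\DeclareMathOperator{\Span}{span}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[The bibasis theorem without order boundedness]
{The bibasis theorem\\ without order boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The bibasis theorem of M.A.~Taylor and V.G.~Troitsky says that all
  expansions with respect to a basic sequence in a Banach lattice
  converge in order iff the sequence satisfies a maximal
  inequality. We prove a more general theorem, which also covers
  uo-convergence, the lattice form of convergence almost
  everywhere. In a separable Banach lattice, all expansions
  uo-converge iff the maximal inequality holds, with a modulus of
  continuity in place of a constant, after truncation at a suitable
  weak unit~$w$. The errors truncated at $w$ then converge
  uniformly. Neither order continuity nor order completeness is
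  assumed. The original theorem corresponds to $w=\infty$.

  We determine exactly how far separability can be relaxed. With an
  order dense ideal in place of a weak unit, the characterization
  holds in every Banach lattice of density less than $\covM$, and it
  fails in a lattice of density $\covM$. In separable lattices the
  Schauder basis hypothesis may be replaced with uniqueness of
  uo-expansions, and uo-bases have continuous coefficient functionals.

  We also settle three questions of Taylor and Troitsky. Being
  uo-bibasic depends on the ambient lattice; there is a copy of
  $\ell_2$ in a separable Banach lattice which contains no uo-bibasic
  sequence; and there is a copy of $\ell_2$ in a reflexive Banach
  lattice which contains no bibasic sequence.
\end{abstract}

\maketitle

\section{Preliminaries}

\subsection*{Order convergence and bases}
Vector lattices are real and Archimedean. For a sequence $(y_n)$ in a
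vector lattice, $y_n\goeso 0$ means that there is a net
$u_\gamma\downarrow 0$ each term of which dominates all but finitely
many of the~$\abs{y_n}$. We write $y_n\goesso 0$ if this net can be
taken to be a sequence, and $y_n\goesu 0$ (\term{uniform convergence})
if it can be taken to be $(e/m)_{m=1}^\infty$ for some $e\ge
0$. Finally, $y_n\goesuo 0$ means that $u\wedge\abs{y_n}\goeso 0$ for
all $u\ge 0$. Convergence to other limits is defined by
translation. We often use, without comment, that
$u\wedge(v+v')\le u\wedge v+u\wedge v'$ for positive vectors.

\begin{lemma}[{\cite[Lemma~2.1]{ARTT1}}]\label{unif}
  A sequence $(y_n)$ in a Banach lattice satisfies $y_n\goesu 0$ iff
  $\sup_{m\ge k}\bigl\lVert\bigvee_{n=k}^m\abs{y_n}\bigr\rVert\to 0$
  as $k\to\infty$.
\end{lemma}

The closed linear span of a sequence $(x_k)$ is denoted by~$[x_k]$. If
$(x_k)$ is (Schauder) basic, $P_n\colon[x_k]\to[x_k]$ stands for its
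$n$-th basis projection. Following~\cite{TT}, a basic sequence in a
Banach lattice is \term{bibasic} if $P_nx\goeso x$ for all
$x\in[x_k]$, and \term{uo-bibasic} if $P_nx\goesuo x$ for all
$x\in[x_k]$. By a \term{modulus} we mean a non-decreasing function
$\omega\colon[0,\infty)\to[0,\infty)$ with $\omega(t)\to 0$ as
$t\to 0$. We write $L_2$ for $L_2[0,1]$.

\subsection*{The universal completion}
The universal completion $X^u$ of a vector lattice $X$ is order
complete and contains $X$ as an \term{order dense} sublattice: if
$0<z\in X^u$ then $0<w\le z$ for some $w\in X$; see
\cite[Chapter~7]{AB}. By \cite[Corollary~3.12]{GTX}, for sequences
in~$X$,
\begin{equation}\label{uo-Xu}
  y_n\goesuo 0\text{ in }X\quad\Longleftrightarrow\quad
  y_n\goeso 0\text{ in }X^u.
\end{equation}
In particular, uo-convergent sequences are order bounded
in~$X^u$. Also, for $w\in X_+$ we have $w\wedge\abs{y_n}\goeso 0$ in
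$X$ iff $\limsup_n(w\wedge\abs{y_n})=0$ in~$X^u$.

\begin{lemma}\label{local}
  Let $(y_n)$ be a sequence in a Banach lattice~$X$.
  \begin{itemize}
  \item[(a)] Suppose that for every $v>0$ there is $0<w\le v$ with
    $w\wedge\abs{y_n}\goeso 0$. Then $y_n\goesuo 0$. This applies, in
    particular, if $w\wedge\abs{y_n}\goeso 0$ for a weak unit~$w$.
  \item[(b)] Let $w\in X_+$. Suppose that for every $\varepsilon>0$
    there are a uo-null sequence $(y_n')$ and $z\in X$ with
    $\norm{z}<\varepsilon$ and $w\wedge\abs{y_n-y_n'}\le z$ for
    all~$n$. Then $w\wedge\abs{y_n}\goeso 0$.
  \end{itemize}
\end{lemma}

\begin{proof}
  (a) Let $u\in X_+$ and $z=\limsup_n(u\wedge\abs{y_n})\in X^u$. If
  $z>0$, we can find $w\in X$ with $0<w\le z\le u$ and
  $w\wedge\abs{y_n}\goeso 0$. Then
  $0=\limsup_n(w\wedge\abs{y_n})=w\wedge z=w$, which is absurd.

  (b) The vector $\limsup_n(w\wedge\abs{y_n})$ is dominated by
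  elements of $X$ of arbitrarily small norm. Hence it dominates no
  non-zero element of~$X_+$, so it is zero.
\end{proof}

Note that a closed order dense ideal $J$ of a non-zero separable
Banach lattice $X$ contains a weak unit of~$X$, namely
$\sum_i2^{-i}\abs{w_i}$, where $(w_i)$ is dense in the unit ball
of~$J$.

\subsection*{The cardinal $\covM$}
Let $\dens X$ be the least infinite cardinal $\kappa$ such that $X$
has a dense subset of cardinality at most~$\kappa$. The least number
of meager sets needed to cover $\mathbb R$ is denoted by $\covM$. It
does not change if $\mathbb R$ is replaced with any non-empty perfect
Polish space, and $\aleph_1\le\covM\le 2^{\aleph_0}$. We need the
following theorem of Miller and Bartoszy\'nski; see
\cite[Theorem~2.4.1]{BJ}. No axioms beyond ZFC are used in this paper.

\begin{theorem}\label{MB}
  There is a set $F_0\subseteq\N^\N$ of cardinality $\covM$ such that
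  for every $g\in\N^\N$ some $f\in F_0$ satisfies $f(i)\ne g(i)$ for
  all but finitely many~$i$.
\end{theorem}

\section{The truncated bibasis theorem}

Here is our main result. We use the convention $\infty\wedge y=y$.

\begin{theorem}\label{main}
  Let $X$ be a Banach lattice and $(x_k)$ a basic sequence in~$X$.

  \smallskip\noindent\textup{(A)} For every vector lattice $Z$
  containing $X$ as a sublattice, TFAE:
  \begin{itemize}
  \item[(i)] $P_nx\goesu x$ in $Z$ for every $x\in[x_k]$;
  \item[(ii)] $P_nx\goesso x$ in $Z$ for every $x\in[x_k]$;
  \item[(iii)] $P_nx\goeso x$ in $Z$ for every $x\in[x_k]$;
  \item[(iv)] $(P_nx)$ is order bounded in $Z$ for every $x\in[x_k]$.
  \end{itemize}

  \smallskip\noindent\textup{(B)} For every $w\in X_+\cup\{\infty\}$,
  TFAE:
  \begin{itemize}
  \item[(v)] $w\wedge\abs{P_nx-x}\goesu 0$ in $X$ for every
    $x\in[x_k]$;
  \item[(vi)]
    $\lim\limits_{t\downarrow 0}\,\sup\limits_m
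    \bigl\lVert w\wedge t\bigvee_{n=1}^m\abs{P_nx}\bigr\rVert=0$
    for every $x\in[x_k]$;
  \item[(vii)] there is a modulus $\omega$ such that, for all $m$ and
    all scalars $\alpha_1,\dots,\alpha_m$,
    \begin{equation}\label{ineq}
      \biggl\lVert w\wedge\bigvee_{n=1}^m
      \Bigabs{\sum_{k=1}^n\alpha_kx_k}\biggr\rVert
      \le\omega\biggl(\Bignorm{\sum_{k=1}^m\alpha_kx_k}\biggr).
    \end{equation}
  \end{itemize}

  \smallskip\noindent\textup{(C)} If $\dens X<\covM$, in particular if
  $X$ is separable, TFAE:
  \begin{itemize}
  \item[(viii)] $(x_k)$ is uo-bibasic;
  \item[(ix)] the conditions in \textup{(A)} hold for $Z=X^u$;
  \item[(x)] the conditions in \textup{(B)} hold for all positive $w$
    in some order dense ideal of~$X$.
  \end{itemize}
  If $X$ is separable, these are also equivalent to
  \begin{itemize}
  \item[(xi)] the conditions in \textup{(B)} hold for some weak unit
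    $w$ of~$X$.
  \end{itemize}
\end{theorem}

We call \eqref{ineq} the \term{truncated bibasis inequality}. For a
basis of $X$ separability is automatic, so the theorem applies with no
hypothesis on~$X$. For basic sequences, the bound on the density is
best possible:

\begin{theorem}\label{sharp}
  There are a Banach lattice $X$ with $\dens X=\covM$ and a uo-bibasic
  sequence in $X$ for which the conditions in \textup{(B)} fail for
  every $w>0$.
\end{theorem}

The two theorems are proved in Sections~\ref{sec:BP}
and~\ref{sec:sharp}, respectively. We first compare them with earlier
work.

\begin{remark}
  Take $Z=X$ and $w=\infty$. Then (i) and (v) coincide, (vi) says that
  the sequence $\bigl(\bigvee_{n\le m}\abs{P_nx}\bigr)_m$ is norm
  bounded, and in (vii) one may take $\omega(t)=Mt$ by
  homogeneity. Thus this case of Theorem~\ref{main} is the bibasis
  theorem of Taylor and Troitsky \cite[Theorem~2.1]{TT}, which in turn
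  built on~\cite{GKP}. Uo-bibasic sequences were introduced in
  \cite[Section~10]{TT}, but no characterization of them was given
  there.

  The bibasis theorem has since been developed in two
  directions. Bern\'a, Freeman, Oikhberg, and Taylor~\cite{BFOT}
  proved a version for the greedy algorithm and showed that the
  theorem fails for frames. Avil\'es, Rosendal, Taylor, and Tradacete
  proved that an order basis with dense span is a Schauder basis and
  satisfies the bibasis inequality, first under analytic
  determinacy~\cite{ARTT1} and then in ZFC~\cite{ARTT2}. In these
  positive results the approximants are order bounded in~$X$. We
  obtain a uo-counterpart of the last one in
  Section~\ref{sec:unique}.
\end{remark}

\begin{remark}
  The substance of Theorem~\ref{main} is in~(C). For $X=L_1[0,1]$ and
  $w=\one$, inequality \eqref{ineq} expresses continuity in measure of
  the maximal operator, and (C) is an instance of Banach's classical
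  principle~\cite{Banach}. Dobrick~\cite{Dobrick} has recently
  extended this principle to $\sigma$-order complete vector lattices
  carrying a metrizable locally solid topology in which
  $u_n\downarrow 0$ implies $u_n\to 0$. That result applies to $X^u$
  when $X$ is order continuous and has a weak unit, but already for
  $X=C[0,1]$ there is no such topology on~$X^u$. In general, the
  topology in which the maximal operator is continuous has to be
  found, and this is the role of~$w$. Neither $w$ nor the rate of
  decay of $\omega$ can be prescribed; see Example~\ref{which-w} and
  Theorem~\ref{no-bib}.
\end{remark}

\section{A Banach principle for uo-convergence}\label{sec:BP}

Part (C) will follow from a result about arbitrary sequences of
operators. Throughout this section, $E$ is a Banach space, $X$ is a
Banach lattice, and $T_n\colon E\to X$ are linear maps, which are not
assumed continuous unless we say so. For $w\in X_+$ and $x\in E$, put
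\begin{displaymath}
  q_w(x)=\inf\bigl\{\norm{z} : z\in X,\
  w\wedge\abs{T_nx}\le z\text{ for all }n\bigr\}.
\end{displaymath}
This is a truncated form of the norm used in the proof of
\cite[Theorem~A]{ARTT2}. Clearly, $q_w(x)\le\norm{w}$. The quantity
$q_w(x)$ is even and subadditive in~$x$, and it is monotone and
subadditive in~$w$. It follows that
\begin{equation}\label{lip}
  \abs{q_w(x)-q_{w'}(x)}\le\norm{w-w'}.
\end{equation}
Therefore, the following sets are closed ideals of $X$:
\begin{align*}
  J_x&=\bigl\{w\in X : q_{\abs{w}}(tx)\to 0\text{ as }t\downarrow 0\bigr\}
  \qquad(x\in E),\\
  J&=\bigl\{w\in X : q_{\abs{w}}(x)\to 0\text{ as }\norm{x}\to 0\bigr\}.
\end{align*}

\begin{theorem}\label{BP}
  Suppose that each $T_n$ is bounded, and that the set of those
  $x\in E$ for which $(T_nx)$ is order bounded in $X^u$ cannot be
  covered by $\dens X$ meager subsets of~$E$. Then $J$ is order dense
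  in~$X$, and $\{x\in E : T_nx\goesuo 0\}$ is closed.
\end{theorem}

The proof has three steps. We find a suitable $w$ for each $x$
separately, then take a point at which these choices accumulate in the
sense of category, and finally show that this point serves all~$x$.

\begin{lemma}\label{one-x}
  If $(T_nx)$ is order bounded in $X^u$ then $J_x$ is order dense
  in~$X$.
\end{lemma}

\begin{proof}
  Let $\abs{T_nx}\le z\in X^u$ for all~$n$, and let $0<v\in X$. By the
  Archimedean property, $(v-z/C)^+>0$ for some $C>0$. Choose $w\in X$
  with $0<w\le(v-z/C)^+$. Then $w\le v$, and $w$ is disjoint from
  $(z-Cv)^+$. Since $z\le Cv+(z-Cv)^+$, we get $w\wedge tz\le tCv$ for
  all $t>0$. Thus $q_w(tx)\le tC\norm{v}$, and $w\in J_x$.
\end{proof}

Call $q_w$ \term{almost continuous} if the closure of
$\{x\in E: q_w(x)<\varepsilon\}$ is a neighborhood of zero for every
$\varepsilon>0$.

\begin{lemma}\label{condense}
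  Let $A\subseteq E$ be a set which cannot be covered by $\dens X$
  meager sets. If $W\subseteq X_+$ meets $J_x$ for every $x\in A$,
  then $q_w$ is almost continuous for some $w\in W$.
\end{lemma}

\begin{proof}
  Choose $w_x\in W\cap J_x$ for each $x\in A$. Let $\mathcal B$ be a
  base of the norm topology of $X$ of cardinality at most $\dens
  X$. For $U\in\mathcal B$, put $A_U=\{x\in A : w_x\in U\}$. By
  assumption, there is $x_0\in A$ which lies in none of those sets
  $A_U$ that are meager. Put $w=w_{x_0}$ and
  $V_\varepsilon=\{x\in E : q_w(x)<\varepsilon\}$.

  Given $\varepsilon>0$, take $U\in\mathcal B$ of diameter less than
  $\varepsilon$ with $w\in U$. Then $x_0\in A_U$, so $A_U$ is not
  meager. If $x\in A_U$ then, by \eqref{lip},
  \begin{displaymath}
    q_w(x/j)\le q_{w_x}(x/j)+\norm{w-w_x}<\varepsilon
  \end{displaymath}
  for all large $j\in\N$. Hence
  $A_U\subseteq\bigcup_jjV_\varepsilon$, and
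  $\overline{V_\varepsilon}$ has an interior point. Consequently,
  $\overline{V_{2\varepsilon}}\supseteq
  \overline{V_\varepsilon}-\overline{V_\varepsilon}$ is a neighborhood
  of zero.
\end{proof}

The last step is the iteration familiar from the open mapping theorem
and from Zabreiko's lemma.

\begin{lemma}\label{iterate}
  Suppose that $q_w$ is almost continuous and that
  \begin{equation}\label{csub}
    q_w\Bigl(\sum_{j=1}^\infty y_j\Bigr)\le\sum_{j=1}^\infty q_w(y_j)
    \quad\text{whenever}\quad\sum_{j=1}^\infty\norm{y_j}<\infty.
  \end{equation}
  Then $w\in J$.
\end{lemma}

\begin{proof}
  Fix $\varepsilon>0$. Choose $0<\delta_j\le 2^{-j}$ so that the
  closure of $\{q_w<2^{-j}\varepsilon\}$ contains the ball of radius
  $\delta_j$ about zero. If $\norm{x}<\delta_1$, we can choose
  $y_1,y_2,\dots$ inductively so that $q_w(y_j)<2^{-j}\varepsilon$ and
  $\norm{x-y_1-\dots-y_j}<\delta_{j+1}$. Then
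  $\norm{y_j}<\delta_j+\delta_{j+1}$ and $x=\sum_jy_j$, whence
  $q_w(x)\le\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{BP}]
  First, \eqref{csub} holds for every $w\in X_+$. Indeed, if
  $w\wedge\abs{T_ny_j}\le z_j$ for all $n$ and~$j$, and
  $\sum_j\norm{z_j}<\infty$, then
  $w\wedge\abs{T_n\sum_jy_j}\le\sum_jz_j$ by continuity of $T_n$ and
  of the lattice operations.

  Let $0<v\in X$. By Lemma~\ref{one-x}, we may apply
  Lemma~\ref{condense} to $W=\{w\in X : 0<w\le v\}$. The resulting $w$
  belongs to $J$ by Lemma~\ref{iterate}. So $J$ is order dense.

  Finally, let $x$ be a norm limit of vectors $y$ with
  $T_ny\goesuo 0$. Lemma~\ref{local}(b) gives
  $w\wedge\abs{T_nx}\goeso 0$ for all $w\in J_+$, and
  Lemma~\ref{local}(a) gives $T_nx\goesuo 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
  (A) Only (iv)$\Rightarrow$(i) needs proof. We use a form of Abel's
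  device of slowly increasing multipliers. Let $x\in[x_k]$ and
  $P_0=0$. Choose $0=n_1<n_2<\dots$ so that the vectors
  $r_i=x-P_{n_i}x$ have summable norms. Put $y=\sum_ir_i\in[x_k]$ and
  $u=\sum_i\abs{r_i}\in X$. By (iv), there is $z\in Z$ with
  $\abs{P_ny}\le z$ for all~$n$. If $n_j\le n<n_{j+1}$, then
  $P_nr_i=r_i-(x-P_nx)$ for $i\le j$, while $P_nr_i=0$ for $i>j$. Hence
  \begin{displaymath}
    \abs{x-P_nx}=\frac1j\Bigabs{\sum_{i=1}^jr_i-P_ny}\le\frac{u+z}{j}.
  \end{displaymath}
  Thus $P_nx\goesu x$ in~$Z$.

  (B) Define $p_w\colon[x_k]\to[0,\infty]$ by
  $p_w(x)=\sup_m\norm{w\wedge\bigvee_{n\le m}\abs{P_nx}}$. This
  function is even, subadditive, and lower semicontinuous.

  (v)$\Rightarrow$(vi): For $0<t\le 1$ and every $k$,
  \begin{displaymath}
    p_w(tx)\le t\Bignorm{\bigvee_{n=1}^k\abs{P_nx}}+t\norm{x}
    +\sup_{m\ge k}\Bignorm{\bigvee_{n=k}^m\bigl(w\wedge\abs{P_nx-x}\bigr)}.
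  \end{displaymath}
  Let $t\to 0$ and then $k\to\infty$, using Lemma~\ref{unif}.

  (vi)$\Rightarrow$(vii): As in~\cite{TT}, we use Baire's theorem. For
  $\varepsilon>0$, the integer multiples of the closed set
  $\{p_w\le\varepsilon\}$ cover $[x_k]$. So this set has an interior
  point, and $\{p_w\le 2\varepsilon\}$ is a neighborhood of zero. Hence
  $\omega(t)=\sup\{p_w(x) : \norm{x}\le t\}$ tends to zero
  with~$t$. It is finite for all $t$ by subadditivity, and it
  satisfies \eqref{ineq}.

  (vii)$\Rightarrow$(v): We have $p_w(y)\le\omega(\norm{y})$ on the
  linear span of~$(x_k)$. By lower semicontinuity,
  $p_w(x)\le\omega(2\norm{x})$ on~$[x_k]$. If
  $y\in\Span\{x_1,\dots,x_k\}$ and $n\ge k$, then
  $\abs{P_nx-x}\le\abs{P_n(x-y)}+\abs{x-y}$. Therefore,
  \begin{displaymath}
    \sup_{m\ge k}\Bignorm{\bigvee_{n=k}^m\bigl(w\wedge\abs{P_nx-x}\bigr)}
    \le\omega\bigl(2\norm{x-y}\bigr)+\norm{x-y}.
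  \end{displaymath}
  For large $k$ we may take $y$ as close to $x$ as we wish, so
  Lemma~\ref{unif} yields~(v).

  (C) The equivalence of (viii) and (ix) follows from
  \eqref{uo-Xu}. Each of (x) and (xi) implies (viii), by (v) and
  Lemma~\ref{local}(a). Assume (ix). The separable Banach space
  $E=[x_k]$ is not a union of $\dens X$ meager sets, so
  Theorem~\ref{BP} applies to $T_n=P_n$. As $p_w\le q_w$, condition
  (vi) holds for every positive $w$ in the closed order dense
  ideal~$J$. This proves~(x). If $X$ is separable then $J$ contains a
  weak unit of~$X$, which proves~(xi).
\end{proof}

The same argument gives a dichotomy, since for separable $X$
Theorem~\ref{BP} only requires a non-meager set of vectors.

\begin{corollary}
  If a basic sequence $(x_k)$ in a separable Banach lattice $X$ is not
  uo-bibasic, then $(P_nx)$ is order bounded in $X^u$ only for a
  meager set of $x\in[x_k]$.
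\end{corollary}

\section{Sequences with unique uo-expansions}\label{sec:unique}

We now drop the assumption that the sequence is basic. A
\term{uo-expansion} of $x$ is a series $\sum_k\alpha_kx_k$ whose
partial sums uo-converge to~$x$. We say that $(x_k)$ has \term{unique
  uo-expansions} if zero has only the trivial one; in this case every
$x_k$ is non-zero. If, in addition, each vector of $X$ has a
uo-expansion, then $(x_k)$ is a \term{uo-basis} of~$X$.

Order convergence of sequences in a separable Banach lattice need not
be an analytic relation \cite[Theorem~B]{ARTT2}, so the measurability
argument of~\cite{ARTT1} does not give continuity of the
coefficients. The inverse mapping argument of~\cite{ARTT2} needs
partial sums that are order bounded in~$X$. We combine its
completeness step with Lemma~\ref{condense}.

\begin{theorem}\label{auto}
  Let $(x_k)$ be a sequence with unique uo-expansions in a separable
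  Banach lattice~$X$.
  \begin{itemize}
  \item[(a)] If every vector of a closed subspace $E$ of $X$ has a
    uo-expansion, then the coefficient functionals are continuous
    on~$E$. In particular, this holds for every uo-basis of~$X$.
  \item[(b)] Every vector of $[x_k]$ has a uo-expansion iff $(x_k)$
    satisfies \eqref{ineq} for some weak unit $w$ and some
    modulus~$\omega$.
  \end{itemize}
\end{theorem}

\begin{proof}
  For any scalars $\alpha_k$, with partial sums
  $s_n=\sum_{k\le n}\alpha_kx_k$, we have
  \begin{equation}\label{coeff}
    \min\{1,\abs{\alpha_k}\}\,\bigl(w\wedge\abs{x_k}\bigr)
    \le w\wedge\abs{\alpha_kx_k}\le w\wedge\abs{s_k}+w\wedge\abs{s_{k-1}}.
  \end{equation}
  If $w$ is a weak unit then $w\wedge\abs{x_k}\ne 0$.

  (a) The coefficient functionals $f_k$ on $E$ are linear by
  uniqueness. Put $T_nx=\sum_{k\le n}f_k(x)x_k$. By \eqref{uo-Xu} and
  Lemma~\ref{one-x}, each $J_x$ is a closed order dense ideal, so it
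  contains a weak unit. Lemma~\ref{condense}, applied to $A=E$ and the
  set $W$ of all weak units, yields a weak unit $w$ such that $q_w$ is
  almost continuous.

  We verify \eqref{csub}. Let $x=\sum_jy_j$, where $y_j\in E$ and
  $\sum_j\norm{y_j}<\infty$. Suppose that
  $w\wedge\abs{T_ny_j}\le z_j$ for all $n$ and~$j$, with
  $\sum_j\norm{z_j}<\infty$. By \eqref{coeff},
  $\sum_j\min\{1,\abs{f_k(y_j)}\}<\infty$, so the series
  $\alpha_k=\sum_jf_k(y_j)$ converges absolutely for each~$k$. Thus
  $s_n=\sum_{k\le n}\alpha_kx_k$ is the norm convergent sum
  $\sum_jT_ny_j$. For every $N$ and $n$,
  \begin{displaymath}
    w\wedge\Bigabs{s_n-x-\sum_{j\le N}(T_ny_j-y_j)}
    \le\sum_{j>N}\bigl(z_j+\abs{y_j}\bigr).
  \end{displaymath}
  The finite sum on the left is uo-null as $n\to\infty$, and the norm
  of the right hand side tends to zero as $N\to\infty$. By
  Lemma~\ref{local}, $s_n\goesuo x$. Uniqueness now gives
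  $T_nx=s_n=\sum_jT_ny_j$, so that $w\wedge\abs{T_nx}\le\sum_jz_j$ for
  all~$n$. This proves \eqref{csub}.

  By Lemma~\ref{iterate}, $q_w(x)\to 0$ as $\norm{x}\to 0$. Since
  \eqref{coeff} gives
  $\min\{1,\abs{f_k(x)}\}\,\norm{w\wedge\abs{x_k}}\le 2q_w(x)$, each
  $f_k$ is continuous.

  (b) For the forward implication, apply the above to $E=[x_k]$ and
  put $\omega(t)=\sup\{q_w(x) : \norm{x}\le t\}$. A finite sum
  $\sum_{k\le m}\alpha_kx_k$ is its own uo-expansion, so \eqref{ineq}
  follows.

  Conversely, \eqref{ineq} and \eqref{coeff} show that the $x_k$ are
  linearly independent and that their coordinate functionals are
  continuous on the linear span. Hence the partial sum projections
  extend to bounded operators $P_n$ on~$[x_k]$. The proof of
  (vii)$\Rightarrow$(v) used nothing else, so
  $w\wedge\abs{P_nx-x}\goesu 0$ for all $x\in[x_k]$. By
  Lemma~\ref{local}(a), $P_nx\goesuo x$.
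\end{proof}

We have not been able to decide the following.

\begin{question}
  Does Theorem~\ref{auto}(a) remain true for non-separable~$X$?
\end{question}

\section{Sharpness of the bound on the density}\label{sec:sharp}

All our examples are assembled from the Hilbert matrix construction
that underlies Menshov's divergent orthogonal series;
see~\cite{KS}. From now on, $P_n$ denotes the projection onto the
first $n$ coordinates of $\ell_2$ or~$\ell_2^d$.

\begin{lemma}\label{Hilbert}
  For every $\lambda>0$ there are $d\in\N$, a unit vector
  $a\in\ell_2^d$, and an operator $H\colon\ell_2^d\to L_2$ with
  $\norm{H}\le 1$ and range in $L_\infty$ such that
  $\bigvee_{n=1}^d\abs{HP_na}\ge\lambda\one$.
\end{lemma}

\begin{proof}
  The numbers $(n+\frac12)^{-1}$, $n\in\mathbb Z$, are the Fourier
  coefficients of a function of constant modulus~$\pi$. So the matrix
  $\bigl((i-k+\frac12)^{-1}\bigr)_{i,k\in\mathbb Z}$ has norm $\pi$ on
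  $\ell_2(\mathbb Z)$. Let $d=2N$, split $[0,1]$ into intervals
  $I_{N+1},\dots,I_{2N}$ of length $1/N$, and put
  \begin{displaymath}
    Hb=\frac{\sqrt N}{\pi}\sum_{k=1}^{2N}\frac{b_k}{i-k+\frac12}
    \quad\text{on }I_i.
  \end{displaymath}
  Then $\norm{H}\le 1$. For $a=(2N)^{-1/2}(1,\dots,1)$ we have
  $HP_ia\ge\frac{\log N}{\pi\sqrt2}$ on~$I_i$. Take $N$ large.
\end{proof}

Let $d_j$, $a_j$, and $H_j$ be given by the lemma for
$\lambda=4^j$. Fix an isometry $R\colon\ell_2\to L_2$ which takes the
unit vectors to disjoint functions. Note that $\abs{RP_nb}\le\abs{Rb}$
and that $\abs{R(b-P_nb)}$ decreases with~$n$.

\begin{example}\label{which-w}
  \emph{In \textup{(xi)}, ``some weak unit'' cannot be replaced with
    ``every weak unit''.} Let $X=c(L_2)$ be the lattice of norm
  convergent sequences in~$L_2$. Split $\N$ into intervals $D_j$ of
  length~$d_j$, and put $Tb=\bigl(2Rb+H_j(b|_{D_j})\bigr)_j$ for
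  $b\in\ell_2$. Then $\norm{b}\le\norm{Tb}\le3\norm{b}$. The sequence
  $(Te_k)$ is uo-bibasic: apply Lemma~\ref{local}(a) to vectors $w$
  with one non-zero coordinate. Now let $w=(\one,\one,\dots)$, and let
  $y_j$ be $4^{-j}a_j$ placed on~$D_j$. Then $Ty_j\to 0$, whereas
  $\norm{w\wedge\bigvee_n\abs{TP_ny_j}}\ge1-2\cdot4^{-j}$.
\end{example}

We will use Theorem~\ref{MB} in the following standard form.

\begin{lemma}\label{slalom}
  For every $h\in\N^\N$ there is $F\subseteq\N^\N$ of cardinality at
  most $\covM$ with the following property: if $S_j\subseteq\N$ and
  $\abs{S_j}\le h(j)$ for all~$j$, then some $f\in F$ satisfies
  $f(j)\notin S_j$ for all large~$j$.
\end{lemma}

\begin{proof}
  Split $\N$ into sets $B_j$ with $\abs{B_j}=h(j)$, and fix bijections
  $\beta_j\colon\N^{B_j}\to\N$. Let $F$ consist of the functions
  $j\mapsto\beta_j(f|_{B_j})$, where $f\in F_0$. Given $(S_j)$, choose
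  $\sigma_i\in\N^{B_j}$ for $i\in B_j$ so that
  $S_j\subseteq\{\beta_j(\sigma_i) : i\in B_j\}$, and put
  $g(i)=\sigma_i(i)$. If $f\in F_0$ is eventually different from~$g$,
  then for large $j$ the restriction $f|_{B_j}$ differs from every
  $\sigma_i$ with $i\in B_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
  Choose $c_j\in\N$ so that $\abs{H_jb}\le c_j\norm{b}\one$ for all
  $b\in\ell_2^{d_j}$. Let $F$ be given by Lemma~\ref{slalom} for
  $h(j)=jc_j^2$. Give $F$ the discrete topology and $\Omega=F^\N$ the
  product topology. A \emph{cylinder} is a subset of $\Omega$ obtained
  by prescribing finitely many coordinates. For
  $t=(f_1,f_2,\dots)\in\Omega$, put
  \begin{displaymath}
    t[j]=\bigl(f_1(j),\dots,f_j(j)\bigr)\in\N^j.
  \end{displaymath}
  Split $\N$ into finite intervals~$D_s$, indexed by
  $s\in\bigcup_{j\ge 1}\N^j$, so that $\abs{D_s}=d_j$ when
  $s\in\N^j$. For $b\in\ell_2$, let $b_s\in\ell_2^{d_j}$ be its
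  restriction to~$D_s$. Define
  \begin{displaymath}
    (Tb)(t)=2Rb+\sum_{j=1}^\infty2^{-j}H_jb_{t[j]}.
  \end{displaymath}
  The terms are locally constant in~$t$, so $Tb$ belongs to the Banach
  lattice $C_b(\Omega,L_2)$ of bounded continuous functions, and
  $\norm{b}\le\norm{Tb}\le 3\norm{b}$. Thus $x_k=Te_k$ is a basic
  sequence. For a cylinder~$U$, let $\chi_U$ equal $\one$ on $U$ and
  $0$ elsewhere. Let $X$ be the closed sublattice generated by all the
  $x_k$ and all the~$\chi_U$. Then $\dens X\le\covM$.

  \emph{The sequence is uo-bibasic in~$X$.} Fix $b\in\ell_2$ with
  $\norm{b}\le1$, and put $b^n=b-P_nb$. At most $c_j^2$ tuples
  $s\in\N^j$ satisfy $\norm{b_s}>1/c_j$. Let $S_j$ be the set of all
  entries of these tuples. Then $\abs{S_j}\le h(j)$, so there is
  $f\in F$ with $f(j)\notin S_j$ for all large~$j$.

  Let $0<v\in X$. The non-empty open set $\{t : v(t)\ne0\}$ contains a
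  cylinder~$U$. Prescribing one more coordinate, we may assume that
  for some $i$ all points of $U$ have $i$-th coordinate~$f$. Put
  $w=v\wedge\chi_U$; then $0<w\le v$. If $t\in U$ and $j\ge i$, then
  $f(j)$ is an entry of~$t[j]$. Hence there is $j_0$ such that
  $\norm{b_{t[j]}}\le1/c_j$ for all $t\in U$ and $j>j_0$. It follows
  that $\abs{(Tb^n)(t)}\le2\abs{Rb^n}+\varepsilon_n\one$ for $t\in U$,
  where
  \begin{displaymath}
    \varepsilon_n=\sum_{j\le j_0}c_j\norm{b^n}
    +\sum_{j>j_0}2^{-j}\min\bigl\{1,c_j\norm{b^n}\bigr\}\downarrow 0.
  \end{displaymath}
  Since $w$ vanishes off $U$,
  \begin{displaymath}
    \Bignorm{\bigvee_{n=k}^m\bigl(w\wedge\abs{Tb^n}\bigr)}
    \le2\norm{b^k}+\varepsilon_k.
  \end{displaymath}
  By Lemma~\ref{unif}, $w\wedge\abs{Tb^n}\goesu0$ in~$X$. As $v$ was
  arbitrary, Lemma~\ref{local}(a) gives $Tb^n\goesuo0$.

  \emph{Condition \textup{(vii)} fails for every $w>0$.} It suffices
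  to consider $w\in X$. Fix $t$ with $w(t)\ne0$, and let
  $y_j\in\ell_2$ be $2^{-j}a_j$ placed on~$D_{t[j]}$. By the choice of
  $H_j$ and $a_j$, we have
  $\bigvee_n\abs{(TP_ny_j)(t)}+2\abs{Ry_j}\ge\one$. Therefore,
  \begin{displaymath}
    \Bignorm{w\wedge\bigvee_n\abs{TP_ny_j}}
    \ge\norm{w(t)\wedge\one}_{L_2}-2^{1-j},
  \end{displaymath}
  while $\norm{Ty_j}\le3\cdot2^{-j}$. So no modulus satisfies
  \eqref{ineq}.

  Finally, Theorem~\ref{main}(C) shows that $\dens X$ cannot be less
  than $\covM$.
\end{proof}

Whether the uo-bibasic property depends on the ambient lattice was
left open in \cite[Section~10]{TT}. Inequality \eqref{ineq} means the
same in every closed sublattice containing $w$ and the~$x_k$, so
Theorems~\ref{main} and~\ref{sharp} give the answer.

\begin{corollary}
  There is a uo-bibasic sequence in a Banach lattice $X$ which is not
  uo-bibasic in any separable closed sublattice of $X$ that contains
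  it.
\end{corollary}

\section{Subspaces without bibasic or uo-bibasic sequences}

Taylor and Troitsky proved that, in an order continuous Banach
lattice, uo-bibasic sequences can be found in every closed
infinite-dimensional subspace \cite[Theorem~10.5]{TT}. They asked
whether order continuity can be dropped \cite[Question~10.4]{TT}, and
whether in the order continuous case the sequence can be taken
bibasic. Oikhberg, Taylor, Tradacete, and Troitsky
\cite[Section~7]{OTTT} found a subspace without bibasic sequences in
the free Banach lattice over~$c_0$, which is not order continuous. We
show that both questions have negative answers.

We use two simple observations. Inequality \eqref{ineq} passes to
block sequences, with the same $w$ and~$\omega$. Also, every basic
sequence in $\ell_2$ has an orthonormal block sequence, because the
linear span of each tail contains a unit vector orthogonal to any
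given finite set. Write $a_j=(a_{j,k})_{k=1}^{d_j}$.

\begin{theorem}\label{no-uo}
  There is a separable Banach lattice with a subspace isomorphic to
  $\ell_2$ which contains no uo-bibasic sequence.
\end{theorem}

\begin{proof}
  Let $K_j$ be the set of operators $\ell_2\to\ell_2^{d_j}$ of norm at
  most one, with the topology of pointwise convergence. Then
  $K=\prod_jK_j$ is compact and metrizable, so $X=C(K,L_2)$ is
  separable. Define $T\colon\ell_2\to X$ by
  \begin{displaymath}
    (Tb)(t)=\sum_{j=1}^\infty2^{-j}H_jt_jb,\qquad t=(t_j)\in K.
  \end{displaymath}
  Then $\norm{T}\le1$. Considering points with $t_j=0$ for $j>1$, we
  see that $\norm{Tb}\ge\frac12\norm{H_1}\norm{b}$.

  Suppose that $(Tb_k)$ is uo-bibasic. By Theorem~\ref{main}, it
  satisfies \eqref{ineq} for some $w>0$ in $X$ and some~$\omega$. WLOG,
  $(b_k)$ is orthonormal. Put
  \begin{displaymath}
    m_j=2^{-j}\bigvee_{n=1}^{d_j}\Bigabs{\sum_{k=1}^na_{j,k}Tb_k},
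  \end{displaymath}
  so that $\norm{w\wedge m_j}\le\omega(2^{-j})$. Define
  $\tau_j\in K_j$ by $\tau_jb=(\langle b,b_k\rangle)_{k\le d_j}$. Fix
  $t\in K$ with $w(t)\ne0$, and let $t^{j,\pm}$ be obtained from $t$ by
  replacing its $j$-th coordinate with~$\pm\tau_j$. Since
  \begin{displaymath}
    (Tb)(t^{j,+})-(Tb)(t^{j,-})=2^{1-j}H_j\tau_jb,
  \end{displaymath}
  we get $m_j(t^{j,+})+m_j(t^{j,-})\ge\one$. Consequently,
  \begin{displaymath}
    0<\norm{w(t)\wedge\one}\le2\omega(2^{-j})
    +\norm{w(t)-w(t^{j,+})}+\norm{w(t)-w(t^{j,-})}.
  \end{displaymath}
  But $t^{j,\pm}\to t$, so the right hand side tends to zero.
\end{proof}

Reflexive Banach lattices are order continuous, so the subspace in the
next theorem does contain uo-bibasic sequences. The theorem therefore
also shows that no universal modulus exists in
Theorem~\ref{main}(C).

\begin{theorem}\label{no-bib}
  For every modulus $\omega_0$ there are a separable reflexive Banach
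  lattice $X$ and a subspace $Y$ of $X$ isomorphic to $\ell_2$ such
  that no basic sequence in $Y$ satisfies \eqref{ineq} with $w>0$ and
  $\omega(t)=C\omega_0(Ct)$, for any $C>0$. In particular, for
  $\omega_0(t)=t$, the subspace $Y$ contains no bibasic sequence.
\end{theorem}

\begin{proof}
  Choose $\lambda_j>0$ with $\omega_0(j/\lambda_j)\le2^{-j}$. In this
  proof, $d_j$, $a_j$, and $H_j$ are given by Lemma~\ref{Hilbert} for
  $\lambda=\lambda_j+1$. Let $s$ be uniformly distributed on $[0,1]$,
  and let $\zeta$ be independent of $s$ and uniformly distributed on
  the unit ball of~$\ell_2^{d_j}$. The random vector
  $\xi_j=\bigl((H_je_k)(s)\bigr)_{k\le d_j}+\zeta$ satisfies
  $\langle b,\xi_j\rangle=(H_jb)(s)+\langle b,\zeta\rangle$, so that
  \begin{equation}\label{xi}
    \bigl(\mathbb E\langle b,\xi_j\rangle^2\bigr)^{1/2}\le2\norm{b}
    \quad\text{and}\quad
    \max_n\abs{\langle P_na_j,\xi_j\rangle}\ge\lambda_j\text{ a.s.}
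  \end{equation}
  The law of $\xi_j$ has a bounded and compactly supported Lebesgue
  density. Hence it has a bounded Borel density $\varphi_j$ with
  respect to the standard Gaussian measure.

  Let $G\colon\ell_2\to L_2$ be an isometry which takes the unit
  vectors to independent standard Gaussian variables. For an
  orthonormal tuple $u=(u_1,\dots,u_{d_j})$ in~$\ell_2$, put
  $\varphi_{j,u}=\varphi_j(Gu_1,\dots,Gu_{d_j})$. Under the
  probability measure with density~$\varphi_{j,u}$, the vector
  $(Gu_k)_k$ has the law of~$\xi_j$. If $b$ is orthogonal to all the
  $u_k$, then $Gb$ is independent of~$\varphi_{j,u}$, so its law is
  unchanged. Define
  \begin{displaymath}
    \norm{f}_j=\sup_u\Bigl(\int f^2\varphi_{j,u}\Bigr)^{1/2},
    \qquad f\in L_2.
  \end{displaymath}
  Splitting $b$ into its components in and orthogonal to the span
  of~$u$, we obtain $\norm{Gb}_j\le3\norm{b}$ from \eqref{xi}.

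  If an infinite orthonormal sequence is cut into consecutive
  $d_j$-tuples $u^1,u^2,\dots$, then the functions
  $\varphi_{j,u^i}-\one$ are independent, have mean zero, and are
  uniformly bounded. Hence they are weak* null in~$L_\infty$, and
  \begin{equation}\label{mix}
    \lim_{i\to\infty}\int f^2\varphi_{j,u^i}=\int f^2,\qquad f\in L_2.
  \end{equation}
  In particular,
  $\norm{f}_{L_2}\le\norm{f}_j\le
  \norm{\varphi_j}_\infty^{1/2}\norm{f}_{L_2}$, so $\norm{\cdot}_j$ is
  an equivalent lattice norm on~$L_2$. Let $X$ consist of those
  $f\in L_2$ for which
  \begin{displaymath}
    \norm{f}_X=\Bigl(\sum_{j=1}^\infty2^{-j}\norm{f}_j^2\Bigr)^{1/2}<\infty.
  \end{displaymath}
  This is the diagonal of an $\ell_2$-sum of renormings of~$L_2$, and
  the diagonal is a closed sublattice. So $X$ is a separable reflexive
  Banach lattice. We have $\norm{b}\le\norm{Gb}_X\le3\norm{b}$; put
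  $Y=G(\ell_2)$.

  Suppose that a basic sequence $(Gb_k)$ satisfies \eqref{ineq} with
  $0<w\in X$ and $\omega(t)=C\omega_0(Ct)$. WLOG, $(b_k)$ is
  orthonormal. Put $\delta=\norm{w\wedge\one}_{L_2}>0$. By
  \eqref{mix}, for each $j$ there is a tuple $u$ of $d_j$ consecutive
  terms of $(b_k)$ with
  $\int(w\wedge\one)^2\varphi_{j,u}\ge\delta^2/4$. By \eqref{xi}, the
  function
  \begin{displaymath}
    m_j=\frac1{\lambda_j}\bigvee_{n=1}^{d_j}\Bigabs{\sum_{k=1}^na_{j,k}Gu_k}
  \end{displaymath}
  is at least one a.e.\ on $\{\varphi_{j,u}>0\}$. Thus, for $j\ge3C$,
  \begin{displaymath}
    2^{-j/2}\,\frac\delta2\le\norm{w\wedge m_j}_X
    \le C\omega_0(3C/\lambda_j)\le C\,2^{-j},
  \end{displaymath}
  which is false for large~$j$. The last assertion follows because a
  bibasic sequence satisfies \eqref{ineq} with a linear modulus for
  every~$w$.
\end{proof}

\end{document}
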